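\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

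\title{Limit Principal Series and the Dolbeault Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wolf's Bott--Borel--Weil theorem for the principal series of direct limits of real reductive Lie groups. We compute the cohomology from a Dolbeault complex, reduce the Mittag--Leffler condition to a dimension count, and identify the inducing representation by means of Kostant's harmonic forms. Finally we show by example that one clause of the theorem as printed is false in general, so that it has to be modified as it is here.
\end{abstract}

\section{Introduction}\label{sec1}

The principal series of a real reductive Lie group $G$ is induced from a minimal parabolic subgroup $P=MAN$. The Bott--Borel--Weil Theorem \cite{Bot} places the inducing representation on the cohomology of a flag manifold $S$ of $M$. Moving $S$ over $G/P$ then places the induced representation on a partially holomorphic cohomology space; see \cite{W1}. For direct limit groups, Bott--Borel--Weil theory was developed analytically in \cite{NRW} and algebraically in \cite{DPW} and \cite{DP}. Wolf joined these two lines of work in \cite{W2}. His main result, \cite[Theorem 7.2]{W2}, realizes limits of principal series representations on the cohomology of a limit orbit $F$. This paper gives a simpler proof of it.

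The proof in \cite{W2}, the only one we know, uses the realization theorem of \cite{W1} in hyperfunction form, Hartshorne's theorem on inverse limits of sheaves \cite{Ha} with a base of Stein neighborhoods, the finite length of principal series representations, and the limit theorem of \cite{NRW}. We use none of these. Our main tools are the classical Bott--Borel--Weil Theorem in Kostant's form, the Hodge decomposition, and the Cauchy integral. The point is that the image of a restriction map between smoothly induced representations is again induced. So the tower of principal series is controlled by a tower of finite dimensional vector spaces.

Section \ref{sec2} treats a single group. Section \ref{sec3} sets up the direct system and restricts Kostant's forms from one level to the previous one, a technique due to Tsanov \cite{Ts}. Section \ref{sec4} shows that the Dolbeault complex computes the sheaf cohomology of $F$. The main result is Theorem \ref{main} in Section \ref{sec5}.

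The printed theorem cannot be proved word for word, and ours differs from it in three ways. First, we use smooth sections, since hyperfunctions cannot in general be restricted to submanifolds. Second, we correct the $\fa$--parameters of the dual representations. Third, part 2(b) of \cite[Theorem 7.2]{W2} asserts that the inducing representation always comes from one highest weight $\mu$ of the limit group $M$. That is false. In general we obtain the limit of the representations with highest weights $\mu_i$\,, and we obtain a single $\mu$ under the hypothesis of part 3. Section \ref{sec6} explains these changes and gives counterexamples. The separate $L_p$ statements of \cite[Section 8]{W2} are not considered here.

\section{Principal Series in Finite Dimensions}\label{sec2}

Let $G$ be a reductive Lie group in the class of \cite{W1}. Thus every $\Ad(g)$ is inner on $\fg_\C$\,, and some closed normal abelian subgroup centralizes $G^0$, generates with $G^0$ a subgroup of finite index, and meets the center of $G^0$ cocompactly. Fix a Cartan involution $\theta$, an Iwasawa decomposition $G=KAN$ and the minimal parabolic subgroup $P=MAN$. Write $Z=Z_M(M^0)$. We use the following standard structure theory \cite{W1}: $G/P$ is compact, $\theta(N)$ embeds in it as a dense open set, $\Ad(M)$ is compact, and $M=ZM^0$.

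Fix a Cartan subalgebra $\ft\subset\fm$ and a system of positive roots, with half sum $\rho$. Let $\fv$ be the sum of the positive root spaces and $\fb=\ft_\C+\fv$. A bar denotes conjugation of $\fm_\C$ over $\fm$. Let $\fr=\fj_\C+\fu\supset\fb$ be a parabolic subalgebra of $\fm_\C$\,, with nilradical $\fu$ and $\fj=\fr\cap\fm$. Its normalizer in $M$ is $J=ZJ^0$. Put
\begin{equation}
S=M/J \quad\text{and}\quad F=G/JAN .
\end{equation}
Then $S$ is a complex flag manifold, with antiholomorphic tangent space $\fr/\fj_\C$ at the base point $o$. The compact manifold $F$ fibers over $G/P$, with fibers $gS$.

Let $\nu$ be a $\fj$--dominant integral weight and $E(\nu)$ the irreducible $J^0$--module of highest weight $\nu$. Let $E=X\otimes E(\nu)$, where $X$ is a finite dimensional unitary $Z$--module on which $Z\cap M^0$ acts by $e^\nu$. Given $\sigma\in\fa_\C^*$\,, let $A$ act on $E$ by $e^\sigma$, and let $N$ and $\fu$ act trivially. This defines a homogeneous bundle $\E\to F$, holomorphic along the fibers. Its restriction to $S$ is homogeneous under the simply connected complex group with Lie algebra $\fm_\C$\,.

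Write $\cD^q(S)$ for the smooth $\E^*$--valued $(0,q)$--forms on $S$, and $\cD^q(F)$ for the smooth $\E^*$--valued forms on $F$ of type $(0,q)$ along the fibers. Both are complexes under $\db$. The cohomology $W^q=H^q(\cD^\bullet(S))$ is a finite dimensional $P$--module. For any $P$--module $W$, let $\Ind_P^G W$ be the space of smooth $f:G\to W$ with $f(gp)=p^{-1}f(g)$.

\begin{proposition}\label{induce}
{\rm (Compare \cite[Theorem 1.2.19]{W1}.)} Send a closed form $\omega$ to the function $g\mapsto[(g^{-1}\omega)|_S]$. This gives a $G$--isomorphism $H^q(\cD^\bullet(F))\cong\Ind_P^G W^q$.
\end{proposition}

\begin{proof}
The map $\omega\mapsto\bigl(g\mapsto(g^{-1}\omega)|_S\bigr)$ identifies $\cD^\bullet(F)$ with $\Ind_P^G\cD^\bullet(S)$, where $\db$ acts on values. Choose $M$--invariant hermitian metrics on $S$ and $\E|_S$\,. The Hodge decomposition gives continuous operators on $\cD^\bullet(S)$ with $1-H=\db h+h\db$, where $H$ is harmonic projection. They commute with $M$, and also with $AN$, which acts by scalars. Apply them to the values of functions $G\to\cD^\bullet(S)$.
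\end{proof}

We next recall $W^q$. If $\nu+\rho$ is nonsingular, let $w$ be the Weyl group element that makes it dominant, and put
\begin{equation}\label{data}
\mu=w(\nu+\rho)-\rho,\quad \fy=\fv\cap w^{-1}\bar\fv,\quad q(\nu)=\dim\fy,\quad V=X\otimes V(\mu).
\end{equation}
Here $V(\mu)$ is the irreducible $M^0$--module of highest weight $\mu$. The subalgebra $\fy$ lies in $\fu$ because $\nu$ is $\fj$--dominant. Let $q=q(\nu)$. Fix an invariant inner product on $\fm$. Its bilinear extension pairs $\bar\fu$ with $\fr/\fj_\C$\,, and its hermitian extension defines lengths. Choose unit vectors $\varepsilon\in\Lambda^q\bar\fy$, $e_\nu\in E(\nu)$ of weight $\nu$, and $v_\nu\in V(\mu)$ of weight $w^{-1}\mu$. Then
\begin{equation}\label{extreme}
v_\nu \text{ is killed by } w^{-1}\fv=\bar\fy+(\fv\cap\fy^\perp),
\text{ and its weight is } \nu+(\text{weight of }\Lambda^q\fy).
\end{equation}

\begin{theorem}\label{bbw}
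{\rm (Bott \cite{Bot}; Kostant \cite[Theorem 5.14 and \S6]{Ko}.)} If $\nu+\rho$ is singular then every $W^q=0$. Otherwise $W^q=0$ for $q\ne q(\nu)$. For $q=q(\nu)$ there is an isometric $J^0$--map $E(\nu)\to\Lambda^q\bar\fu\otimes V(\mu)$ with $e_\nu\mapsto\varepsilon\otimes v_\nu$\,. Tensor it with $X$ to get $\kappa:E\to\Lambda^q\bar\fu\otimes V$. For $f\in V^*$ the formula
$$
\omega_f(m)(\xi,x)=\langle\,\xi\otimes(f\circ m),\,\kappa(x)\rangle,
\qquad m\in M,\ \xi\in\Lambda^q(\fr/\fj_\C),\ x\in E,
$$
defines a closed form, and $f\mapsto[\omega_f]$ is an isomorphism $V^*\otimes e^{-\sigma}\cong W^q$.
\end{theorem}

This is the classical theorem for $M^0$; the groups $Z$ and $A$ act only on the coefficients. Another choice of inner product or unit vectors multiplies the isomorphism by a scalar.

\section{Direct Systems and Restriction Maps}\label{sec3}

Let $G_1\subset G_2\subset\cdots$ be closed embeddings of groups as in Section \ref{sec2}, and attach the index $i$ to the objects belonging to $G_i$\,. From now on $G$, $M$, $\fb$, $F$, $E$ and so on denote unions over $i$, with the direct limit topology. We assume the alignment of \cite[Sections 4 and 5]{W2}:
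\begin{equation}\label{align}
\begin{aligned}
&K_i,\ M_i,\ A_i,\ N_i,\ J_i,\ \ft_i \text{ and } \fv_i \text{ increase with } i,\\
&\theta_{i+1} \text{ extends } \theta_i\,, \text{ and } \fr_{i+1}\cap\fm_{i,\C}=\fr_i\,.
\end{aligned}
\end{equation}
An element of $K_i\cap P_{i+1}$ lies in $M_{i+1}$\,, so it centralizes $A_i$\,. Thus $G_i\cap P_{i+1}=P_i$\,. Also $M_i\cap J_{i+1}=J_i$\,. So $G_i/P_i$\,, $S_i$ and $F_i$ are closed submanifolds of their successors.

Let $\sigma\in\fa_\C^*$\,. Let $\nu\in\ft_\C^*$ be $\fj$--dominant and integral, meaning that each $\nu_i=\nu|_{\ft_i}$ is. Fix an irreducible unitary representation of $J$ with a unit highest weight vector $e$ of weight $\nu$, and let $E_i$ be the span of $J_ie$. (In \cite{W2} the signs of roots and weights are the opposite ones.) The $E_i$ are taken to be finite dimensional. In \cite{W2} they are treated as irreducible $J_i$--modules, which implies this. Since $J_i=Z_iJ_i^0$,
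$$
E_i=X_i\otimes E(\nu_i),\qquad e=x_i\otimes e_{\nu_i}\,,\qquad X_i \text{ is spanned by } Z_ix_i\,.
$$

The algebra $\fu_i\subset\fv_{i+1}$ kills $e\in E_{i+1}$ and is normalized by $J_i$\,. So $E_i\hookrightarrow E_{i+1}$ is an $\fr_i$--map, and $\E_i$ is a subbundle of $\E_{i+1}|_{F_i}$\,, holomorphic along the fibers. Thus forms restrict from $F_{i+1}$ to $F_i$ and from $S_{i+1}$ to $S_i$\,. The isomorphism of Proposition \ref{induce} commutes with restriction.

When $\nu_i+\rho_i$ is nonsingular we have $w_i$\,, $\mu_i$\,, $\fy_i$ and $V_i=X_i\otimes V(\mu_i)$ from (\ref{data}). Put $v_i=x_i\otimes v_{\nu_i}$\,, so that $\kappa_i(e)=\varepsilon\otimes v_i$\,.

\begin{lemma}\label{stable}
Let $k=i+1$. Suppose that $\nu_i+\rho_i$ and $\nu_k+\rho_k$ are nonsingular and that $\fy_i=\fy_k=:\fy$, of dimension $q$. Then there is an isometric $M_i$--map $\psi:V_i\to V_k$ with $\psi(v_i)=v_k$\,, and the restriction $W_k^q\to W_i^q$ is a nonzero multiple of its transpose. Further, $\psi$ carries the highest weight line of $\cU(\fm_i)v_i$ to that of $\cU(\fm_k)v_k$\,. In particular $\mu_k|_{\ft_i}=\mu_i$\,.
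\end{lemma}

\begin{proof}
Give $\fm_i$ the inner product of $\fm_k$\,, and use the same $\varepsilon$ at both levels. By (\ref{extreme}), $v_k$ is killed by $w_i^{-1}\fv_i$ and has the same $\ft_i$--weight as $v_i$\,. The same is then true of $cv_k$ for $c\in Z_i$\,. As $Z_i$ fixes $\varepsilon\in\Lambda^q\fm_{i,\C}$\,,
$$
\kappa_i(ce)=\varepsilon\otimes cv_i \quad\text{and}\quad \kappa_k(ce)=\varepsilon\otimes cv_k\,.
$$
So the vectors $cv_i$ have the same mutual inner products as the vectors $cv_k$\,. Both families consist of highest weight vectors for $w_i^{-1}\fb_i$\,, of the same weight, and the first generates $V_i$\,. Hence $cv_i\mapsto cv_k$ extends to an isometric $M_i$--map $\psi$. Now
\begin{equation}\label{kappa}
\kappa_k|_{E_i}=(1\otimes\psi)\,\kappa_i\,,
\end{equation}
since both sides are $J_i$--maps into $\Lambda^q\fm_{k,\C}\otimes V_k$ that agree on $e$. Therefore $\omega_f$ restricts to $\omega_{f\circ\psi}$\,.

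Finally, $\fv_k=\fy+(\fv_k\cap w_k^{-1}\fv_k)$, and the second summand kills $v_k$\,. So $\cU(\fv_k)v_k=\cU(\fy)v_k$ lies in $\psi(\cU(\fm_i)v_i)$. By Engel's Theorem this space contains the highest weight vector of $\cU(\fm_k)v_k$\,. That vector is killed by $\fv_i$\,, so it is the highest weight vector of $\psi(\cU(\fm_i)v_i)$ as well.
\end{proof}

\section{The Dolbeault Complex of the Limit Orbit}\label{sec4}

For open $U\subset F$ let $\cD_i^q(U)$ be the smooth $\E_i^*$--valued fiberwise $(0,q)$--forms on $U\cap F_i$\,. Define sheaves on $F$ by
\begin{equation}
\cD^q=\varprojlim\cD_i^q \quad\text{and}\quad \cO(\E^*)=\ker(\db:\cD^0\to\cD^1).
\end{equation}
Thus $\cO(\E^*)$ is the inverse limit of the sheaves of sections that are holomorphic along the fibers, as in \cite[Section 6]{W2}.

Start with the flat case. Let $Y$ be the union of increasing coordinate subspaces $Y_i=\R^{a_i}\times\C^{b_i}$. A {\em box} is a set $\{|y_j|<s_j\,,\ |z_j|<r_j \text{ for all } j\}$, where the $y_j$ are the real coordinates and the $z_j$ are the complex ones. Boxes are open. Every neighborhood of $0$ contains one, for we can choose a closed box inside it one coordinate at a time, by compactness. A $(0,q)$--form on a box $B$ is a compatible family of smooth forms in the $d\bar z_j$ on the sets $B\cap Y_i$\,. Equivalently, it is a formal sum $\sum f_I\,d\bar z_I$ with each $f_I$ smooth on every $B\cap Y_i$\,.

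The next proof is the usual Dolbeault--Grothendieck induction \cite[\S2.3]{Ho}, with the kernel normalized to vanish at the origin. For earlier work on complex analysis in $\varinjlim\C^n$ see \cite{Di} and \cite{Fu}.

\begin{lemma}\label{flat}
If $q\geqq1$, a $\db$--closed $(0,q)$--form $\omega$ on a box is $\db$--exact on the box obtained by halving every $r_j$\,.
\end{lemma}

\begin{proof}
Choose a smooth $\phi_j$ with compact support in $|t|<r_j$\,, equal to $1$ for $|t|\leqq r_j/2$. With $t$ in place of $z_j$ and $dt$ for Lebesgue measure, set
$$
T_jf=\frac1\pi\int_\C\Bigl(\frac1{z_j-t}+\frac1t\Bigr)\phi_j(t)\,f(\dots,t,\dots)\,dt .
$$
Then $T_j$ preserves smoothness and commutes with derivatives in the other variables. Also $\partial T_jf/\partial\bar z_j=f$ for $|z_j|<r_j/2$, and $T_jf=0$ where $z_j=0$.

Put $\omega_1=\omega$. Suppose that $\omega_j$ is closed and free of $d\bar z_1,\dots,d\bar z_{j-1}$\,. Then its coefficients are holomorphic in $z_1,\dots,z_{j-1}$\,. Write $\omega_j=d\bar z_j\wedge\alpha+\beta$ with $\alpha$ and $\beta$ free of $d\bar z_j$\,, and put $\eta_j=T_j\alpha$. After halving $r_j$\,, the closed form $\omega_{j+1}=\omega_j-\db\eta_j$ is free of $d\bar z_1,\dots,d\bar z_j$\,.

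For $j>b_i$ the form $\eta_j$ vanishes on $Y_i$\,, so $\eta=\sum\eta_j$ is a form on the smaller box. On $Y_i$ we have $\omega-\db\eta=\omega_{b_i+1}$\,, which restricts to zero there because $q\geqq1$.
\end{proof}

\begin{lemma}\label{local}
The complex $\cD^\bullet$ is a resolution of $\cO(\E^*)$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to work at $o$. We show that a neighborhood of $o$ is a retract of a flat space. Let $\Gamma_i=\exp\bar\fv_i$ be the complex unipotent group with Lie algebra $\bar\fv_i$\,. It acts holomorphically on $\E_i|_{S_i}$\,. Its orbit $C_i=\Gamma_io$ is the open cell of $S_i$\,, an affine space. An orbit of a unipotent group in an affine variety is closed \cite[Proposition 4.10]{Bor}, so $C_i$ is a closed subvariety of $C_{i+1}$\,.

The maps $\Gamma_i\to C_i$ have polynomial sections $s_i'$ with $s_i'(o)=1$, given by $\exp\bar\fu_i$\,. We adjust them to sections $s_i$ such that $s_{i+1}$ extends $s_i$\,. Given $s_i$\,, the polynomial map $(s'_{i+1})^{-1}s_i$ sends $C_i$ into the stabilizer of $o$ in $\Gamma_{i+1}$\,. That stabilizer is an affine space, so the map extends to a polynomial map $\gamma$ on $C_{i+1}$\,. Take $s_{i+1}=s'_{i+1}\gamma$.

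Let $Y_i=\theta(N_i)\times\Gamma_i$\,, in exponential coordinates, and define $p:Y_i\to F_i$ by $p(n,\gamma)=n(\gamma o)$. Its image $\Omega_i\cong\theta(N_i)\times C_i$ is open and dense in $F_i$ and closed in $\Omega_{i+1}$\,. So $\Omega=\bigcup\Omega_i$ meets $F_i$ in $\Omega_i$ and is open in $F$. The maps $1\times s_i$ define $s:\Omega\to Y$ with $ps=1$ and $s(o)=0$. Both $p$ and $s$ are holomorphic along the fibers. The group actions trivialize the $p^*\E_i$\,, compatibly in $i$ and holomorphically in $\gamma$.

Let $\omega$ be a closed form of positive degree near $o$. Choose a basis of $E$ that contains a basis of each $E_i$\,. The components of $p^*\omega$ are closed scalar forms on one box. By Lemma \ref{flat}, $p^*\omega=\db\eta$ on a smaller box. Hence $\omega=\db s^*\eta$ near $o$.
\end{proof}

A form on a closed submanifold extends, so $\cD^q_{i+1}(U)\to\cD^q_i(U)$ is onto. Put $\Pi^q=\prod_i\cD_i^q$ and $\Delta(\omega_i)=(\omega_i-\omega_{i+1}|_{F_i})$. Then for every open $U$ we have an exact sequence
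\begin{equation}\label{shift}
0\to\cD^q(U)\to\Pi^q(U)\overset{\Delta}{\longrightarrow}\Pi^q(U)\to0 .
\end{equation}

\begin{proposition}\label{dolbeault}
$H^q(F;\cO(\E^*))=H^q(\cD^\bullet(F))$ for every $q$.
\end{proposition}

\begin{proof}
The sheaf $\cD_i^q$ is a fine sheaf on the closed subset $F_i$\,, so it has no higher cohomology on any open $U$. A flabby resolution of it is therefore exact on sections over every $U$. The product of these resolutions is a flabby resolution of $\Pi^q$ with the same property, so $\Pi^q$ is acyclic. By (\ref{shift}), $\cD^q$ is acyclic too. Now apply Lemma \ref{local}.
\end{proof}

\section{Realization of the Limit Principal Series}\label{sec5}

Everything except the highest weight comes from one formula.

\begin{proposition}\label{formula}
For every $q$, restriction gives an isomorphism of Fr\'echet $G$--modules
$$
H^q(F;\cO(\E^*))\cong\varprojlim\,\Ind_{P_i}^{G_i}W_i^q\,.
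$$
\end{proposition}

\begin{proof}
Put $I_i^q=\Ind_{P_i}^{G_i}W_i^q$. For $k\geqq i$ let $W_{i,k}^q$ be the image of $W_k^q$ in $W_i^q$. Smooth sections of a vector bundle lift along surjective bundle maps, and they extend from the closed submanifold $G_i/P_i$ to $G_k/P_k$\,. Hence
\begin{equation}\label{image}
\text{the image of } I_k^q\to I_i^q \text{ is } \Ind_{P_i}^{G_i}W_{i,k}^q\,.
\end{equation}
As $\dim W_i^q<\infty$, these images are constant for large $k$. That is the Mittag--Leffler condition, and it implies that $\Delta$ is onto on $\prod I_i^q$ \cite[Proposition 3.5.7]{We}. By Propositions \ref{induce} and \ref{dolbeault}, the cohomology sequence of (\ref{shift}) for $U=F$ is
$$
\textstyle\prod I_i^{q-1}\overset{\Delta}{\longrightarrow}\prod I_i^{q-1}\to H^q(F;\cO(\E^*))\to\prod I_i^q\overset{\Delta}{\longrightarrow}\prod I_i^q\,.
$$
So the cohomology is $\ker\Delta=\varprojlim I_i^q$\,. The closed forms map continuously onto this Fr\'echet space, with the exact forms as kernel. By the open mapping theorem the isomorphism is topological.
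\end{proof}

We recall two definitions from \cite{NRW} and \cite{W2}. The weight $\nu$ is {\em cohomologically finite} of degree $q_\nu$ if, for all large $i$, $\nu_i+\rho_i$ is nonsingular and $q(\nu_i)=q_\nu$\,. It is {\em classically cohomologically finite} by means of an automorphism $w$ of $\fm$ if
\begin{itemize}
\item[(i)] for large $i$, $\nu_i+\rho_i$ is nonsingular, and $w$ preserves $\fm_i$ and $\ft_i$ and acts as an inner automorphism representing $w_i$\,;
\item[(ii)] $w(\fb)\cap\fb$ has finite codimension $\ell(w)$ in $\fb$; and
\item[(iii)] for large $i$ the $\mu_i$ are the restrictions of one $\widetilde\nu\in\ft_\C^*$\,.
\end{itemize}

If $\nu$ is cohomologically finite, the transposes of the restriction maps make the $V_i=X_i\otimes V(\mu_i)$ a direct system for large $i$. Let $V=\varinjlim V_i$\,, with linear dual $V^*$. The limit principal series space $\Ind_P^G(V^*\otimes e^{-\sigma})$ consists of the $P$--equivariant $f:G\to V^*$ whose components are smooth on every $G_i$\,. Let $\delta_i=|\det\Ad|_{\fn_i}|$ be the character of $P_i$ that defines the densities on $G_i/P_i$\,.

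\begin{theorem}\label{main}
{\rm (Compare \cite[Theorem 7.2]{W2}.)} Let $\nu$ be $\fj$--dominant and integral, and let $\sigma\in\fa_\C^*$\,.

\smallskip\noindent
{\rm 1.} If $\nu$ is not cohomologically finite, then $H^q(F;\cO(\E^*))=0$ for all $q$.

\smallskip\noindent
{\rm 2.} Suppose that $\nu$ is cohomologically finite of degree $q_\nu$\,.

{\rm (a)} $H^q(F;\cO(\E^*))=0$ for $q\ne q_\nu$\,.

{\rm (b)} As topological $G$--modules,
$$
H^{q_\nu}(F;\cO(\E^*))\cong\varprojlim\,\Ind_{P_i}^{G_i}(V_i^*\otimes e^{-\sigma})=\Ind_P^G(V^*\otimes e^{-\sigma}).
$$
The continuous dual is the direct limit of the principal series representations of the $G_i$ induced from $V_i\otimes e^\sigma\delta_i$\,, taken on distributions.

\smallskip\noindent
{\rm 3.} Suppose that $\nu$ is classically cohomologically finite by means of $w$. Then it is cohomologically finite of degree $\ell(w)$, and $V$ completes to an irreducible unitary representation of $M$. It has a highest weight vector $v^+$ of weight $\widetilde\nu$, and for large $i$ the space $V_i$ embeds in $V$ as the span of $M_iv^+$.
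\end{theorem}

\begin{proof}
Fix $q$. Unless $\nu$ is cohomologically finite of degree $q$, Theorem \ref{bbw} gives $W_i^q=0$ for infinitely many $i$. Then the limit in Proposition \ref{formula} is zero. That proves 1 and 2(a).

For $q=q_\nu$ and large $i$ we have $W_i^q=V_i^*\otimes e^{-\sigma}$, which gives the isomorphism in 2(b). A compatible family of functions $G_i\to V_i^*$ is the same as a function $G\to V^*$, which gives the equality. By the Hahn--Banach Theorem, a continuous functional on $\varprojlim I_i^q$ comes from some $I_i^q$\,. By the Mittag--Leffler condition, a functional on $I_i^q$ that vanishes on the limit already vanishes on some $I_k^q$\,. So the dual is $\varinjlim\,(I_i^q)'$. Integration over $G_i/P_i$ identifies $(I_i^q)'$ with the distributions induced from $V_i\otimes e^\sigma\delta_i$\,.

In case 3, the spaces $\fy_i=\fv_i\cap w^{-1}\bar\fv_i$ increase with $i$. Their dimensions are those of the $\fb_i/(\fb_i\cap w\fb_i)$, which embed in $\fb/(\fb\cap w\fb)$ and exhaust it. So $\fy_i$ is eventually constant, of dimension $\ell(w)$. By Lemma \ref{stable}, $V$ is the union of the $V_i$ along isometries that match the highest weight lines. That gives the inner product and $v^+$.

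It remains to check irreducibility. Let $\Theta$ be a bounded operator on the completion of $V$ that commutes with $M$. Its compression to $V_i$ is $\Theta_i\otimes1$, with $\Theta_i$ acting on $X_i$\,. The operator $\Theta_i\otimes1$ on $E_i$ equals $\kappa_i^*(1\otimes\Theta)\kappa_i$\,, so by (\ref{kappa}) it is the compression of $\Theta_{i+1}\otimes1$. These operators thus define a bounded operator on the completion of $E$ that commutes with $J$. It is scalar, and hence so is $\Theta$.
\end{proof}

If $\nu$ is $\fm$--dominant, part 3 applies with $w=1$ and $\widetilde\nu=\nu$. That is the Borel--Weil case, \cite[Theorem 7.1]{W2}. Note also that the proof of part 3 needs only the eventual constancy of $\fy_i$\,.

\section{Comparison with the Original Statement}\label{sec6}

We return to the three changes mentioned in Section \ref{sec1}.

The sheaves of \cite{W2} are given hyperfunction coefficients, in order that $\db$ have closed range. But their inverse limit is formed by restricting from $F_{i+1}$ to $F_i$\,, which is not defined on all hyperfunctions. The choice of coefficients does not affect the Harish--Chandra modules of the $G_i$\,, and \cite{W2} claims only infinitesimal equivalence. With smooth coefficients, closed range is part of Proposition \ref{formula}.

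The parameter of the dual bundle is $-\sigma$. The complex conjugate used in \cite{W2} agrees with it only for imaginary $\sigma$. The factor $\delta_i$ is needed even for a constant system: if $G=SL(2;\R)$ then $C^\infty(G/P)$ has an invariant vector and its dual has none.

The third change is more serious. When the $E_i$ are irreducible, so are the $V_i$\,. Each map $V_i\to V_{i+1}$ is then zero or injective, so $V$ is zero or irreducible. But cohomological finiteness alone does not make $V$ a highest weight module, or even nonzero. In both examples below, $G_i=M_i$ is compact, $\fr_i=\fb_i$\,, and $E=\C$.

\begin{example}{\rm
Let $G_i=SU(n_i)$ with $n_1=3$ and $n_{i+1}=n_i^2$, embedded by $g\mapsto g\otimes g$. Given the ordered basis $u_1,u_2,\dots$ of $\C^{n_i}$, start an orthonormal weight basis of $\C^{n_i}\otimes\C^{n_i}$ with
$$
u_1'=u_1\otimes u_1\,,\qquad u_2'=(u_1\otimes u_2-u_2\otimes u_1)/\sqrt2\,,
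$$
and list the remaining vectors by decreasing height. Since $u_1'$ and $u_2'$ are highest weight vectors, the upper triangular Borel subalgebras satisfy (\ref{align}).

Let $\nu_i=\epsilon_2-\epsilon_1$\,, the negative of the first simple root. Then $\nu_{i+1}$ restricts to $(\epsilon_1+\epsilon_2)-2\epsilon_1=\nu_i$\,. For all $i$ we have $q(\nu_i)=1$ and $\mu_i=0$, so $\nu$ is cohomologically finite of degree $1$. By Theorem \ref{bbw}, $W^1_{i+1}$ is spanned by the invariant form whose value at $o$ sends $\xi\in\fb_{i+1}$ to the coefficient of $u_1'$ in $\xi u_2'$\,. That coefficient is zero for $\xi\in\fb_i$\,. So every restriction map is zero, and $H^1(F;\cO(\E^*))=0$. Part 2(b) of \cite[Theorem 7.2]{W2} would make this space nonzero.
}\end{example}

\begin{example}{\rm
Let $G_i=SU(2)^i$, embedded by $(g_1,g_2,\dots)\mapsto(g_1,g_1,g_2,\dots)$. The weights $\nu_i=(-i-1,1,\dots,1)$ are compatible, with $q(\nu_i)=1$ and $\mu_i=(i-1,1,\dots,1)$. On the first two factors, restriction is the product
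$$
H^1(\mathbb{P}^1;\cO(-i-2))\otimes H^0(\mathbb{P}^1;\cO(1))\to H^1(\mathbb{P}^1;\cO(-i-1)).
$$
This is onto, because multiplication by a nonzero linear form has cokernel sheaf supported at a point. So $V\ne0$. A $\fb$--highest weight vector of $V$ would be highest in $V_i$ for all large $i$, forcing $\mu_{i+1}|_{\ft_i}=\mu_i$\,. But $\mu_{i+1}|_{\ft_i}=(i+1,1,\dots,1)$. So $V$ has no such vector.
}\end{example}

For a single embedding, Tsanov \cite{Ts} determined exactly when restriction on line bundle cohomology vanishes. For diagonal limits of simple classical groups, Dimitrov and Penkov \cite{DP} proved that nonzero line bundle cohomology is always dual to a highest weight module, so the second phenomenon does not occur there.

\end{document}
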